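\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Thm}{Theorem}[section]
\renewcommand{\theThm}{\thesection\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Counting bubbling sequences]{Counting bubbling sequences for the Gel'fand equation: quantized sources and degenerate critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the solutions of $\Delta w+\e^2he^w=0$ in $\Omega\subset\R^2$, $w=0$ on $\partial\Omega$, that blow up on a given finite set as $\e\to0$. The set may contain regular points and singular sources of any strength, integers included. To each source of integer strength we attach two explicit numbers $\Lambda$ and $A$. If $|\Lambda|<|A|$ at one such source, there is no solution. If $|\Lambda|>|A|$ at all of them, the number of solutions is at most the Milnor number of the vortex Hamiltonian of the regular points, and it is exactly one at a non-degenerate critical point.
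\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^2=\C$ be a smooth bounded domain. We study the Gel'fand problem
\begin{equation}\label{eq}
\begin{cases}
-\Delta w=\e^2he^{w}&\text{in }\Omega,\\
w=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for small $\e>0$, with the weight
\[
h(x)=\hat h(x)\exp\Big(-4\pi\sum_{p\in\mathcal P}\alpha_pG(x,p)\Big),\qquad 0<\hat h\in C^\infty(\overline\Omega).
\]
Here $\mathcal P\subset\Omega$ is a finite set of singular sources, $\alpha_p\in(-1,\infty)\setminus\{0\}$, and $G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y)$ is the Dirichlet Green function. A point $x\notin\mathcal P$ is \emph{regular}, and we put $\alpha_x=0$. A source is \emph{quantized} if $\alpha_p$ is a positive integer. The problem arises in conformal geometry, vortex statistics and gauge theory; see \cite{BJLY} for references.

Fix distinct points $q_1,\dots,q_m\in\Omega$, of which exactly the first $\tau$ are regular, $0\le\tau\le m$. Write $\alpha_j=\alpha_{q_j}$, $M_j=8\pi(1+\alpha_j)$ and $\bq=(q_1,\dots,q_\tau)$.

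\begin{definition}\label{def}
Solutions $w_n$ of \eqref{eq} with $\e=\e_n\to0$ form a \emph{bubbling sequence}, with blow up set $\{q_1,\dots,q_m\}$, if
\[
\mu_n:=\e_n^2he^{w_n}\rightharpoonup\sum_{j=1}^mM_j\delta_{q_j}\quad\text{as measures on }\overline\Omega .
\]
\end{definition}

For $\tau=m$ this is the notion used in \cite{BJLY} (see Remark 1.1 there). The position of the regular points is governed by the Hamiltonian
\[
f(x_1,\dots,x_\tau)=\sum_{j\le\tau}\Big[\log h(x_j)+4\pi R(x_j,x_j)+4\pi\sum_{l\le\tau,\ l\ne j}G(x_j,x_l)+\sum_{l>\tau}M_lG(x_j,q_l)\Big].
\]
Our starting point is a theorem of Bartolucci, Jevnikar, Lee and Yang.

\begin{Thm}[\cite{BJLY}]\label{thA}
Let all the $q_j$ be regular, and let $\bq$ be a non-degenerate critical point of $f$. Then two bubbling sequences with the same $\e_n$ coincide for large $n$.
\end{Thm}

Both hypotheses have been examined since. At degenerate critical points, Battaglia, Grossi and Pistoia \cite{BGP} showed that uniqueness can fail, by proving lower bounds for the number of solutions. At non-quantized sources, uniqueness is known for the mean field equation, where the total mass is prescribed in place of $\e$; see \cite{BJLY2,WuZ,BYZ}.

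Those papers exclude quantized sources, for two reasons. The limiting bubble has two more free parameters, and it may split into $\alpha_j+1$ separate peaks, which is called non-simple blow up \cite{KL,BT2}. Chen, Li, Li and Wei \cite{CLLW} classified all bubbling solutions when $\Omega$ is a disc, $\hat h\equiv1$ and there is one positive source at the centre. Existence at quantized sources is studied in \cite{Da}, and criteria on $\hat h$ for blow up are given in \cite{DWZ1,DWZ2}. For non-constant $\hat h$, the closest uniqueness result we know is the following. The existence part is due to D'Aprile, Wei and Zhang, and the uniqueness part to Guo and Lv.

\begin{Thm}[\cite{DWZ1,GL}]\label{thB}
Let $\Omega$ be the unit disc and $h=|x|^2V$, with $V>0$, $V(0)=1$, $\nabla V(0)=0$ and $\det D^2V(0)>0$. Then there are solutions blowing up at $0$. Two such sequences coincide for large $n$ if they satisfy the same estimates as the constructed ones and their concentration parameters differ by $O(\e_n^{s})$ for some $s>3/2$.
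\end{Thm}

In this paper we allow any domain, any number of blow up points and any strengths. We assume nothing on the solutions beyond Definition \ref{def}, and the critical point may be degenerate.

Near $q_j$ write $h=|x-q_j|^{2\alpha_j}h_j$, with $h_j>0$ smooth, and set
\[
K_j(x)=\log h_j(x)+M_jR(x,q_j)+\sum_{l\ne j}M_lG(x,q_l).
\]
Suppose that $q_j$ is quantized, with $\alpha_j=N$. Let $d_j\in\{2,\dots,N+1\}$ be the largest integer $d\le N+1$ such that $\Delta\log\hat h(x)=O(|x-q_j|^{d-2})$. Let $\Lambda_j$ be the coefficient of $|z|^{d_j}$ in the Taylor expansion of $\log\hat h(q_j+z)$ in powers of $z$ and $\bar z$, with $\Lambda_j=0$ if $d_j$ is odd. Finally, let
\[
A_j=\frac{2}{(N+1)!}\,\big(e^{-K_j}\partial_z^{N+1}e^{K_j}\big)(q_j)\quad\text{if }d_j=N+1,\qquad A_j=0\quad\text{if }d_j\le N.
\]
The main assumption is
\begin{equation}\label{H}
|\Lambda_j|>|A_j|\quad\text{for every quantized }q_j .
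\end{equation}
It is empty if no $q_j$ is quantized. If $\alpha_j\ge2$, it holds at $q_j$ as soon as $\Delta\log\hat h(q_j)\neq0$. If $\alpha_j=1$, it reads $|\Delta K_j|>4|\partial_z^2K_j+(\partial_zK_j)^2|$ at $q_j$.

\begin{theorem}\label{th1}
Assume \eqref{H} and, if $\tau\ge1$, that $\bq$ is a non-degenerate critical point of $f$. Then for small $\e$ there is a solution $w_\e$ of \eqref{eq} such that $w_{\e_n}$ is a bubbling sequence whenever $\e_n\to0$. Every bubbling sequence satisfies $w_n=w_{\e_n}$ for large $n$.
\end{theorem}

Let $C^\infty_{\bq}$ be the ring of smooth germs at $\bq\in\R^{2\tau}$. The Milnor number of $f$ is
\[
\mathfrak m=\dim_\R C^\infty_{\bq}/(\partial_1f,\dots,\partial_{2\tau}f)\in\{0,1,\dots,\infty\},
\]
with $\mathfrak m=1$ if $\tau=0$. For $\tau\ge1$, we have $\mathfrak m=1$ exactly when $\bq$ is a non-degenerate critical point.

\begin{theorem}\label{th2}
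\begin{itemize}
\item[(i)] If $|\Lambda_j|<|A_j|$ for some quantized $q_j$, there is no bubbling sequence.
\item[(ii)] Assume \eqref{H}. If $w_n^{(1)},\dots,w_n^{(\nu)}$ are bubbling sequences with the same $\e_n$, pairwise distinct for every $n$, then $\nu\le\mathfrak m$.
\item[(iii)] Assume \eqref{H}. If $\tau=0$, or if $\bq$ is an isolated zero of $\nabla f$ with non-zero index, then for small $\e$ there are solutions $w_\e$ that form a bubbling sequence along every $\e_n\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thA} is the case $\tau=m$, $\mathfrak m=1$ of (ii). In the setting of Theorem \ref{thB}, condition \eqref{H} is $\det D^2V(0)>0$. So for smooth $V$, Theorem \ref{th1} removes the assumptions made there on the two sequences.

The existence and non-existence statements overlap with earlier work; see \cite{BP,dPKM,EGP,Es,Da,DWZ1,DWZ2}. To our knowledge, the uniqueness and the bound (ii) are new. Part (ii) applies also when $h\equiv1$. In the cubic example of \cite{BGP}, which has at least two solutions, it shows that there are at most four. We do not claim that the bound $\mathfrak m$ is always attained.
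\end{remark}

\begin{remark}
We do not treat the borderline case $|\Lambda_j|=|A_j|$, which includes the quantized case of \cite{CLLW}. Uniqueness can fail there. Indeed, \cite{BGP} gives a domain $\Omega_1$, a smooth weight $V>0$ and two distinct one-bubble sequences $W_n^{(i)}$ blowing up at $0\in\Omega_1$. The functions $W_n^{(i)}(z^{N+1})$ are then distinct bubbling sequences on $\{z:z^{N+1}\in\Omega_1\}$ for $h=(N+1)^2|z|^{2N}V(z^{N+1})$, with $m=1$ and $\tau=0$. By Theorem \ref{th2}, this example is borderline.
\end{remark}

The proof does not use the normalized difference of two solutions, as \cite{BJLY} does. We show that every bubbling sequence comes from zeros of maps $F_\e$ that converge to $\nabla f$ in $C^k$, with $k$ arbitrary. The reduction matches local and outer problems, in the spirit of Baraket and Pacard \cite{BP}.

Quantized sources need two further steps. First, Liouville's formula gives exact bubbles for all weights $|y|^{2N}|S(y)|^2$, where $S$ is a polynomial of degree at most $N$ close to $1$. This removes the harmonic terms of order at most $N$ from the reduced equation. The idea of correcting a bubble through Liouville's formula goes back to Weston \cite{We}. Second, we exclude non-simple blow up by an exact identity, namely the Frobenius condition for the absence of logarithms in an equation built from $u_{zz}-\frac12u_z^2$. Both this expression and this condition are classical tools for constant curvature \cite{NS,CLW}; we use them with a variable coefficient. Vanishing theorems for non-simple blow up were obtained by other methods by Wei and Zhang \cite{WZ}, and we do not rely on them.

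Section 2 contains the basic blow up analysis, and Section 3 the proofs of the theorems. The Appendix excludes non-simple blow up and proves a lemma on multiplicities.

\section{Preliminaries}

We write $B_s=B_s(0)$ and $\Gamma g=-\frac1{2\pi}\log|\cdot|*g$. Fix $r>0$ so small that the discs $\overline{B_{4r}(q_j)}$ are disjoint, lie in $\Omega$, and contain no source except possibly their centres. When we work near one point $q_j$ we often drop the index $j$. We put
\[
a=8(1+\alpha)^2,\qquad \eta=\min\{\tfrac12,1+\alpha\},\qquad\theta=2+2\alpha-\eta .
\]
The standard bubbles are
\[
U_{\beta,\delta}(y)=-2\log\big(\delta^2+|y^{1+\alpha}-\beta|^2\big),\qquad E_{\beta,\delta}=-\Delta U_{\beta,\delta}=a\delta^2|y|^{2\alpha}e^{U_{\beta,\delta}},
\]
where $\delta>0$, $\beta\in\C$, and $\beta=0$ unless $\alpha$ is an integer. They satisfy $\int E_{\beta,\delta}=M$ and $U_{\beta,\delta}=\Gamma E_{\beta,\delta}$. We use two known results.

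\begin{Thm}[\cite{BM,Li,BT1,BMo}]\label{thC}
Let $D\subset\C$ be a domain, $\alpha>-1$, and $V_n\to V>0$ in $C^1_{\rm loc}(D)$. Suppose that $-\Delta u_n=g_n:=|y|^{2\alpha}V_ne^{u_n}$ and $\int_Dg_n\le C$. Along a subsequence, either $u_n$ is locally bounded, or there is a finite, possibly empty, set $\Sigma$ such that $u_n\to-\infty$ locally uniformly in $D\setminus\Sigma$ and $g_n\rightharpoonup\sum_{e\in\Sigma}m_e\delta_e$. One has $m_e\ge4\pi$ for $e\ne0$. If $u_n$ has bounded oscillation on small circles around $e$, then $m_e=8\pi$ for $e\ne0$ and $m_e=8\pi(1+\alpha)$ for $e=0$.
\end{Thm}

\begin{Thm}\label{thD}
{\rm(i)} {\rm\cite{CL,PT}} If $-\Delta u=|y|^{2\alpha}e^u$ in $\C$ with finite mass, then $-\Delta u=E_{\beta,\delta}$ for some $\beta,\delta$.

{\rm(ii)} {\rm\cite{BP,dPEM}, \cite[Lemma 2.1]{BYZ}} The bounded solutions of $\Delta\psi+E_{\beta,\delta}\psi=0$ in $\C$ are spanned by $\partial_\delta\log E_{\beta,\delta}$ and, if $\alpha$ is an integer, the two components of $\nabla_\beta U_{\beta,\delta}$.
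\end{Thm}

In the next two lemmas $w_n$ is a bubbling sequence.

\begin{lemma}\label{outer}
We have $w_n\to\sum_lM_lG(\cdot,q_l)$ locally uniformly in $\overline\Omega\setminus\{q_1,\dots,q_m\}$. If $x_n\to q_j$, the harmonic functions
\[
H_n=w_n(x_n+\cdot)-\Gamma\big(\one_{B_r}\,\mu_n(x_n+\cdot)\big)
\]
converge uniformly in $B_r$ to $(K_j-\log h_j)(q_j+\cdot)$.
\end{lemma}

\begin{proof}
Away from the $q_l$, we have $\mu_n\to0$ in $L^1$. Green's formula and the Brezis--Merle inequality \cite[Theorem 1]{BM} then bound $e^{w_n}$ there in every $L^s$. Since $h\in L^p(\Omega)$ for some $p>1$, it follows that $\mu_n\to0$ there in some $L^{p_1}$ with $p_1>1$. Green's formula now gives the first claim. The second claim then holds on $\partial B_r$, and hence in $B_r$ by the maximum principle.
\end{proof}

The following alternative is known in sharper forms \cite{Li,KL,BT2}. We prove the version we need.

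\begin{lemma}\label{alt}
Fix $j$. Along a subsequence there are $\rho_n\to0$ and $x_n\to q_j$, with $x_n=q_j$ if $\alpha\neq0$, such that $g_n(y)=\rho_n^2\mu_n(x_n+\rho_ny)\one_{\{|y|<r/\rho_n\}}$ satisfies
\begin{equation}\label{decay}
g_n(y)\le C|y|^{-4-2\alpha+\eta}\qquad\text{for }|y|\ge R_0
\end{equation}
and one of the following holds.
\begin{itemize}
\item[(a)] $|y|^{-2\alpha}g_n\to ae^{U_{\beta^0,1}}$ locally uniformly, where $\beta^0=0$ unless $q_j$ is quantized.
\item[(b)] $\alpha=N$ is a positive integer and $g_n\rightharpoonup8\pi\sum_{l=0}^N\delta_{e_l}$, with distinct $e_l\neq0$. Moreover $|y|^{-2N}g_n\to0$ locally uniformly away from the $e_l$.
\end{itemize}
Estimate \eqref{decay} survives if $\rho_n$ is multiplied by a factor bounded above and away from zero, or if $\alpha=0$ and $x_n$ is moved by $O(\rho_n)$.
\end{lemma}

\begin{proof}
If $\alpha\ne0$, choose $\rho_n$ so that $B_{\rho_n}(q_j)$ has $\mu_n$-mass $M-2\pi\eta$. If $\alpha=0$, let $B_{\rho_n}(x_n)$ be a smallest disc with this mass and with centre in $\overline{B_r(q_j)}$. Then $\rho_n\to0$ and $x_n\to q_j$.

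The mass of $B_{2r}(x_n)\setminus B_{\rho_n}(x_n)$ is at most $\pi+o(1)$. Applying Theorem \ref{thC} to rescaled annuli, we get $|y|^2g_n(y)\le C$ for $|y|\ge2$. Hence $|\nabla\Gamma g_n|\le C/|y|$ for $|y|\ge4$, so $\Gamma g_n$ has bounded oscillation on the circles $|y|=s\ge4$. The mean $\bar v_n(s)$ of $\Gamma g_n$ on such a circle satisfies
\[
s\bar v_n'(s)=-\frac1{2\pi}\int_{B_s}g_n\le-4(1+\alpha)+\eta .
\]
By Lemma \ref{outer}, $\log g_n=2\alpha\log|y|+\Gamma g_n+C_n+O(1)$ in $B_{r/\rho_n}$, with constants $C_n$. Integrating from $s=4$ gives \eqref{decay}. The last assertion of the lemma follows, because $w_n$ is bounded on $\{r/2\le|x-q_j|\le2r\}$.

Now apply Theorem \ref{thC} to $g_n$. In the bounded case, Theorem \ref{thD}(i) gives (a), after a fixed dilation and, if $\alpha=0$, a translation. In the other case $\nabla\Gamma g_n$ is locally bounded off $\Sigma$, so the masses $m_e$ are quantized. By \eqref{decay} their sum is $M$. The choice of $\rho_n$ prevents one point from carrying all the mass if $\alpha=0$, and prevents the origin from doing so if $\alpha\ne0$. This leaves only (b).
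\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

The first step is proved in the Appendix.

\begin{lemma}\label{nonsimple}
If case {\rm(b)} of Lemma \ref{alt} occurs at $q_j$, then $|\Lambda_j|=|A_j|$.
\end{lemma}

We next describe all solutions near one bubble. Fix $j$ and $\beta^0$, with $\beta^0=0$ unless $q_j$ is quantized. Write $U=U_{\beta^0,1}$ and $E=E_{\beta^0,1}$. Let $X$ be the Banach space of continuous functions on $\C$, and $Y,\cW$ the Banach spaces of measurable functions, with finite norms
\[
\|v\|_X=\sup\frac{|v|}{\log(2+|y|)},\qquad\|\omega\|_Y=\sup\frac{|\omega|}{(1+|y|)^{\theta}},\qquad\|g\|_{\cW}=\sup\frac{(1+|y|)^{2+2\alpha+\eta/2}}{|y|^{2\alpha}}|g| .
\]
If $\alpha$ is an integer, set $Z=\nabla_\beta U_{\beta,1}|_{\beta=\beta^0}$ and $\ell(v)=\int EZ\,(v-U)\in\R^2$. Given $(b,\omega)\in\R^2\times Y$, we look for $(v,c)\in X\times\R^2$ such that
\begin{equation}\label{local}
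v=\Gamma g+c\cdot Z,\qquad g=a|y|^{2\alpha}\omega e^{v},\qquad \ell(v)=b .
\end{equation}
If $\alpha$ is not an integer, then $Z,\ell,b,c$ are omitted, here and below.

\begin{lemma}\label{IFT}
For $(b,\omega)$ near $(0,1)$, problem \eqref{local} has a unique solution $(v,c)$ near $(U,0)$. The solution and $g\in\cW$ depend smoothly on $(b,\omega)$. Moreover:
\begin{itemize}
\item[(i)] If $\omega=\delta^2$ is constant, then $c=0$, $\int g=M$ and $v=U_{\beta,\delta}$. For integer $\alpha$, $\beta=\beta(b,\delta)$ is smooth and is a local diffeomorphism in $b$.
\item[(ii)] If $\alpha=N$ is an integer and $S$ is a complex polynomial of degree at most $N$ close to $1$, then $c(b,|S|^2)=0$.
\item[(iii)] If $\alpha$ is an integer, there is a smooth invertible matrix $\mathcal A(b,\delta)$ such that, for all $\varphi\in Y$,
\[
D_\omega c(b,\delta^2)[\delta^2\varphi]=\mathcal A(b,\delta)\,\nabla_\beta\int E_{\beta,\delta}\,\varphi\,\Big|_{\beta=\beta(b,\delta)} .
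\]
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the exponential shows that $(v,\omega)\mapsto g$ is smooth from $\{\|v-U\|_X<\eta/2\}\times Y$ to $\cW$. For $g$ in the unit ball of $\cW$, the functions $\Gamma g+\frac1{2\pi}(\int g)\log(1+|y|)$ are uniformly bounded, locally equicontinuous, and tend to $0$ at infinity. So $\Gamma:\cW\to X$ is compact, and $L\psi=\psi-\Gamma(E\psi)$ is Fredholm of index zero on $X$.

Let $Z_0=\partial_\delta\log E_{\beta^0,\delta}|_{\delta=1}$, which tends to $2$ at infinity. Differentiating $U_{\beta,\delta}=\Gamma E_{\beta,\delta}$ gives $\Gamma(EZ_0)=Z_0-2$ and $\Gamma(EZ)=Z$. If $L\psi=0$, the symmetry of $\Gamma$ gives $\int EZ_0\psi=\int E\psi\,(Z_0-2)$. Thus $\int E\psi=0$, and $\psi\to0$ at infinity. By Theorem \ref{thD}(ii), $\ker L$ is spanned by the components of $Z$, and is trivial if $\alpha$ is not an integer. Also $\int EZ\,L\psi=0$ for all $\psi\in X$. Hence $(\psi,c)\mapsto(L\psi-c\cdot Z,\int EZ\psi)$ is invertible, and the implicit function theorem applies.

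Part (i) follows from uniqueness, because the derivative of $\beta\mapsto\ell(U_{\beta,1})$ at $\beta^0$ is the invertible matrix $\int EZ\otimes Z$.

For (ii), we look for polynomials $P,Q$, with $P$ monic of degree $N+1$, $P(0)=-\beta$ and $\deg Q\le N$, such that
\[
P'Q-PQ'=(N+1)y^NS .
\]
For $S=1$ a solution is $P=y^{N+1}-\beta$, $Q=1$. The derivative of the left side at this solution, in the direction $(\sum_{i=1}^NP_iy^i,\sum_{i=0}^NQ_iy^i)$, is
\[
\sum_{i=1}^Ni(P_i+\beta Q_i)y^{i-1}+\sum_{i=0}^N(N+1-i)Q_iy^{N+i}.
\]
This is an isomorphism onto the polynomials of degree at most $2N$. So $P,Q$ exist and depend smoothly on $(\beta,S)$ near $(\beta^0,1)$. The function $V=-2\log(|P|^2+|Q|^2)$ satisfies
\[
-\Delta V=8|P'Q-PQ'|^2e^V=a|y|^{2N}|S|^2e^V,\qquad V=-4(N+1)\log|y|+o(1)\ \text{ at infinity}.
\]
Therefore $V=\Gamma(-\Delta V)$. Also $|S|^2\in Y$, since $\theta>2N$. Choosing $\beta$ so that $\ell(V)=b$, we obtain (ii) by uniqueness.

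For (iii), differentiate \eqref{local} to get $\dot v=\Gamma(E_{\beta,\delta}(\dot v+\varphi))+\dot c\cdot Z$. Multiply by $\nabla_\beta E_{\beta,\delta}=E_{\beta,\delta}\nabla_\beta U_{\beta,\delta}$ and integrate. Since $\Gamma\nabla_\beta E_{\beta,\delta}=\nabla_\beta U_{\beta,\delta}$, the terms in $\dot v$ cancel. This proves (iii), with $\mathcal A=-(\int\nabla_\beta E_{\beta,\delta}\otimes Z)^{-1}$.
\end{proof}

We apply Lemma \ref{IFT} to the weights
\begin{equation}\label{weight}
\omega(y)=\cE(\rho y)\one_{\{|y|<r/\rho\}},\qquad\cE(z)=h_j(x+z)e^{H(z)},\qquad\delta=\cE(0)^{1/2}.
\end{equation}
Here $H$ lies in the Banach space of bounded harmonic functions on $B_r$. The point $x$ is close to $q_j$, and $x=q_j$ if $\alpha\neq0$. The \emph{base point} is
\[
b=0,\qquad x=q_j,\qquad H=(K_j-\log h_j)(q_j+\cdot)-K_j(q_j).
\]
At the base point, $\cE=e^{K_j(q_j+\cdot)-K_j(q_j)}$ and $\delta=1$.

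If $q_j$ is regular, put $d=1$ and $\varphi(z)=\nabla\log\cE(0)\cdot z$. If $q_j$ is quantized and $\alpha=N$, let $\varphi_0$ be the sum of the terms in $z^i\bar z^{d-i}$, $0<i<d$, of the Taylor expansion of $\log\hat h(q_j+z)$. Put
\[
\varphi=\varphi_0\quad\text{if }d\le N,\qquad\varphi=\varphi_0+\re\Big(\frac{2\,\partial_z^{N+1}\cE(0)}{(N+1)!\,\cE(0)}\,z^{N+1}\Big)\quad\text{if }d=N+1 .
\]
The symbols $O_k(\cdot)$ and $o_k(1)$ denote bounds that hold uniformly, together with all derivatives up to order $k$ with respect to the parameters. We never differentiate in $\rho$ or $\e$.

\begin{lemma}\label{expansion}
Let $k\ge1$. For $(b,x,H)$ in a neighbourhood of the base point and $\rho$ small, the solution of \eqref{local} with the weight \eqref{weight} satisfies
\begin{equation}\label{mass}
g=O_k(1)\ \text{ in }\cW,\qquad\int g=M+O_k(\rho^\eta).
\end{equation}
If $\alpha$ is an integer, then also
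\begin{equation}\label{mult}
\rho^{-d}c=\mathcal A(b,\delta)\,\nabla_\beta\int E_{\beta,\delta}\,\varphi\,\Big|_{\beta=\beta(b,\delta)}+O_k(\rho^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We work in a ball on which the maps of Lemma \ref{IFT} have bounded derivatives up to order $k+2$. The function $\cE$ depends smoothly on $(x,H)$, both in $L^\infty(B_r)$ and in every $C^i(\overline{B_{r/2}})$. So $\one_{B_r}\cE(z)-\delta^2=O_k(|z|^\eta)$ on $\C$. Since $\eta\le\theta$, we get $\omega-\delta^2=O_k(\rho^\eta)$ in $Y$. Now \eqref{mass} follows from Lemma \ref{IFT}(i).

Let $\alpha=N$ be an integer, so that $\eta=\frac12$ and $\theta=2N+\frac32$. The function $\log\cE-\log\hat h(x+\cdot)$ is harmonic. By the definition of $d$,
\[
\log\cE(z)=\log\delta^2+2\re\mathsf k(z)+\varphi_0(z)+O(|z|^{d+1}),
\]
where $\mathsf k(z)=\sum_{i=1}^{N+1}\partial_z^i\log\cE(0)z^i/i!$, and $\varphi_0=0$ if $N=0$. Let $S$ be the Taylor polynomial of degree $N$ of $\delta e^{\mathsf k}$. The coefficient of $z^{N+1}$ in $e^{\mathsf k}$ is $\partial_z^{N+1}\cE(0)/((N+1)!\,\cE(0))$. Therefore $\cE-|S|^2-\delta^2\varphi$ vanishes at $0$ to order $d+1$, for all values of the parameters. Since $\theta\ge\max\{2N,d+\frac12\}$, it follows that
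\[
\one_{B_r}\cE-|S|^2-\delta^2\varphi=O_k\big(|z|^{d+1/2}+|z|^\theta\big)\quad\text{on }\C .
\]
With $\bar\omega(y)=|S(\rho y)|^2$, this gives
\[
\rho^{-d}(\omega-\bar\omega)=\delta^2\varphi+O_k(\rho^{1/2})\quad\text{in }Y.
\]
By Lemma \ref{IFT}(ii), $c(b,\bar\omega)=0$. Hence
\[
c(b,\omega)=\int_0^1D_\omega c\big(b,\bar\omega+s(\omega-\bar\omega)\big)\,ds\;[\omega-\bar\omega].
\]
The integral equals $D_\omega c(b,\delta^2)+O_k(\rho^{1/2})$, and Lemma \ref{IFT}(iii) gives \eqref{mult}.
\end{proof}

Let us evaluate the main term in \eqref{mult}. At a regular point,
\begin{equation}\label{reg}
\nabla_\beta\int E_{\beta,\delta}\,\varphi=8\pi\nabla\log\cE(0).
\end{equation}
At a quantized point, take $H$ as at the base point and substitute $\xi=y^{N+1}$. Averaging over the $(N+1)$-th roots of unity removes every term of $\varphi_0$ except $\Lambda_j|y|^{d}$. Thus
\begin{equation}\label{Psi}
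\int E_{\beta,1}\,\varphi=M_j\Psi_j(\beta),\qquad\Psi_j(\beta):=\Lambda_jJ_{d/(N+1)}(\beta)+\re(A_j\beta),
\end{equation}
where
\[
J_s(\beta)=\frac1\pi\int_\C\frac{|\xi|^s\,d\xi}{(1+|\xi-\beta|^2)^2},\qquad0<s\le1 .
\]

\begin{lemma}\label{crit}
If $|\Lambda_j|>|A_j|$, then $\Psi_j$ has exactly one critical point, and it is non-degenerate. If $|\Lambda_j|<|A_j|$, then $\Psi_j$ has no critical point.
\end{lemma}

\begin{proof}
The function $J_s$ is smooth and radial. It satisfies $\Delta J_s>0$, because $\Delta|\xi|^s=s^2|\xi|^{s-2}$. So $0$ is its only critical point, and $D^2J_s(0)>0$. This settles the case $d\le N$, where $A_j=0$.

If $d=N+1$, then $s=1$. Averaging $D^2|\xi|=|\xi|^{-1}(I-\xi\otimes\xi/|\xi|^2)$ against a positive kernel shows that $D^2J_1>0$ everywhere. By dominated convergence, $|\nabla J_1|\to1$ at infinity. Hence $\nabla J_1$ is a diffeomorphism of $\C$ onto the open unit disc, and both claims follow.
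\end{proof}

We now place bubbling sequences in this framework. Define the scale $\rho_j(\e)$ by
\begin{equation}\label{scale}
\rho_j(\e)^{2+2\alpha_j}=\e^2e^{K_j(q_j)}/a_j .
\end{equation}

\begin{lemma}\label{apriori}
Let a bubbling sequence satisfy case {\rm(a)} of Lemma \ref{alt} at $q_j$. Then we can take $\rho_n=\rho_j(\e_n)$, and choose $x_n$, so that the following hold for large $n$.
\begin{itemize}
\item[(i)] $t_n:=\frac{\log\rho_n}{2\pi}(M-\int g_n)\to0$.
\item[(ii)] $b_n:=\ell(\Gamma g_n)\to0$, and $b_n=0$ if $q_j$ is regular.
\item[(iii)] $(\Gamma g_n,0)$ is the solution given by Lemma \ref{IFT} for $b=b_n$ and the weight \eqref{weight} with $\rho=\rho_n$, $x=x_n$ and $H=H_n+t_n-K_j(q_j)$.
\end{itemize}
If $q_j$ is quantized, then $\nabla\Psi_j(\beta^0)=0$.
\end{lemma}

\begin{proof}
Start with $x_n,\rho_n$ from Lemma \ref{alt}, and define $t_n$ as in (i). Since $4+2\alpha-\eta>2+\eta/2$, estimate \eqref{decay} gives $g_n\to E$ in $\cW$. Hence $v_n=\Gamma g_n\to U$ in $X$. In $B_{r/\rho_n}$ we have
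\[
w_n(x_n+\rho_ny)=v_n(y)-\frac{\log\rho_n}{2\pi}\int g_n+H_n(\rho_ny).
\]
Therefore $g_n=a|y|^{2\alpha}\omega_ne^{v_n}$, where $\omega_n$ is the weight \eqref{weight} with $H=H_n+s_n-K_j(q_j)$ and
\[
s_n=t_n+(2+2\alpha)\log\big(\rho_j(\e_n)/\rho_n\big).
\]
Comparing limits at a fixed $y\ne0$, and using Lemma \ref{outer}, we get $s_n\to0$. So the parameters tend to the base point, and $(v_n,0)$ is the solution given by Lemma \ref{IFT}. By \eqref{mass}, $t_n\to0$. Thus $\rho_n/\rho_j(\e_n)\to1$, and we may repeat the argument with $\rho_n=\rho_j(\e_n)$. Then $s_n=t_n$.

If $q_j$ is regular, let $g_n^\xi$ correspond to the centre $x_n+\rho_n\xi$, $|\xi|\le1$. The continuous maps $\xi\mapsto\ell(\Gamma g_n^\xi)$ converge uniformly to $\xi\mapsto\ell(U(\cdot+\xi))$, which has a non-degenerate zero at $0$. By degree theory they have zeros $\xi_n\to0$. We replace $x_n$ by $x_n+\rho_n\xi_n$ and repeat the argument once more.

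Finally, if $q_j$ is quantized, put $c=0$ in \eqref{mult}, let $n\to\infty$, and use \eqref{Psi}.
\end{proof}

The local problems are glued together in the next lemma. If $\tau=0$, the set $\mathcal U$ below is a single point, and it counts as a zero of $F_\e$.

\begin{lemma}\label{reduction}
Assume \eqref{H} and let $k\ge1$. There are a closed ball $\mathcal U\subset\R^{2\tau}$ centred at $\bq$ and, for small $\e$, maps $F_\e:\mathcal U\to\R^{2\tau}$ with $F_\e\to\nabla f$ in $C^k(\mathcal U)$ as $\e\to0$. Each zero $\bx$ of $F_\e$ determines a solution $w_{\e,\bx}$ of \eqref{eq}, and the following hold.
\begin{itemize}
\item[(i)] If $\e_n\to0$, $F_{\e_n}(\bx_n)=0$ and $\bx_n\to\bq$, then $w_{\e_n,\bx_n}$ is a bubbling sequence.
\item[(ii)] Every bubbling sequence has a subsequence of this form.
\end{itemize}
\end{lemma}

Before proving this lemma, we deduce the theorems from it.

\begin{proof}[Proof of Theorem \ref{th2}]
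(i) Suppose that a bubbling sequence exists. By Lemma \ref{nonsimple}, case (a) occurs at $q_j$. By Lemma \ref{apriori}, $\Psi_j$ has a critical point, which contradicts Lemma \ref{crit}.

(ii) If $\tau=0$, this is immediate from Lemma \ref{reduction}(ii). Otherwise take $k=2\tau\nu$. Along a common subsequence, $w_n^{(i)}=w_{\e_n,\bx_n^i}$ with $\bx_n^i\to\bq$. The $\nu$ zeros $\bx_n^i$ of $F_{\e_n}$ are distinct, because the solutions are. Lemma \ref{milnor} in the Appendix gives $\nu\le\mathfrak m$.

(iii) By degree theory, every fixed ball around $\bq$ contains a zero of $F_\e$ once $\e$ is small. Choose a zero closest to $\bq$ and apply Lemma \ref{reduction}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (iii) of Theorem \ref{th2} provides $w_\e$. If a bubbling sequence had $w_n\ne w_{\e_n}$ for infinitely many $n$, part (ii) would give $2\le\mathfrak m=1$.
\end{proof}

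\begin{proof}[Proof of Lemma \ref{reduction}]
At each quantized point we apply Lemma \ref{IFT} with $\beta^0$ equal to the critical point of $\Psi_j$. The finite-dimensional parameters are $\bx=(x_1,\dots,x_\tau)$ near $\bq$ and $\bb=(b_j)_{q_j\text{ quantized}}$ near $0$. We put $x_j=q_j$ for $j>\tau$, $b_j=0$ for $j\le\tau$, and $\rho_j=\rho_j(\e)$.

\smallskip
\emph{Step 1. An equivalent system.}
Take $\zeta\in C_c^\infty(B_{3r})$ with $\zeta=1$ on $B_{2r}$, and set
\[
\Phi_\bx(x)=x+\sum_{j\le\tau}\zeta(x-q_j)(x_j-q_j).
\]
This diffeomorphism of $\overline\Omega$ is a translation on each $B_{2r}(q_j)$, and is the identity near $\mathcal P\cup\partial\Omega$. For $W=w\circ\Phi_\bx$, problem \eqref{eq} becomes
\[
-\mathcal L_\bx W=\e^2h_\bx e^W\ \text{ in }\Omega,\qquad W=0\ \text{ on }\partial\Omega,
\]
where $h_\bx=(h\circ\Phi_\bx)\det D\Phi_\bx$. The operator $\mathcal L_\bx$ is elliptic, in divergence form, and equals $\Delta$ on each $B_{2r}(q_j)$. Fix $p>1$ with $h\in L^p(\Omega)$. Both $h_\bx\in L^p$ and the Dirichlet inverse $(-\mathcal L_\bx)^{-1}:L^p\to C(\overline\Omega)$ depend smoothly on $\bx$.

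Let $\mathcal H$ be the space of functions $\Theta\in C(\overline\Omega)$ that are harmonic in every $B_r(q_j)$, with the supremum norm. Given $\Theta\in\mathcal H$ and $\mathbf t\in\R^m$, let $(v_j,c_j,g_j)$ solve \eqref{local} with $b=b_j$ and the weight \eqref{weight} for
\[
\rho=\rho_j,\qquad x=x_j,\qquad H=\Theta(q_j+\cdot)+t_j-K_j(q_j).
\]
Define $\sigma_j(q_j+\rho_jy)=\rho_j^{-2}g_j(y)$, which vanishes outside $B_r(q_j)$. Choose $\chi_j\in C_c^\infty(B_{2r}(q_j))$ with $\chi_j=1$ on $B_{3r/2}(q_j)$, and put
\[
W=\Theta+\sum_j\chi_j\Gamma\sigma_j,\qquad\Omega'=\Omega\setminus\bigcup_jB_r(q_j).
\]
Consider the system
\begin{align}
\Theta&=(-\mathcal L_\bx)^{-1}\Big(\sum_j\big(2\nabla\chi_j\cdot\nabla\Gamma\sigma_j+\Delta\chi_j\,\Gamma\sigma_j\big)+\e^2\one_{\Omega'}h_\bx e^W\Big),\label{S1}\\
t_j&=\frac{\log\rho_j}{2\pi}\Big(M_j-\int g_j\Big)\qquad\text{for all }j,\label{S2}\\
c_j&=0\qquad\text{whenever $\alpha_j$ is an integer}.\label{S3}
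\end{align}
If \eqref{S3} holds, then $v_j=\Gamma g_j$ for all $j$, so that
\[
\Gamma\sigma_j(q_j+\rho_jy)=v_j(y)-\frac{\log\rho_j}{2\pi}\int g_j .
\]
Then \eqref{scale} and \eqref{S2} give $\sigma_j=\e^2h_\bx e^W$ in $B_r(q_j)$. With \eqref{S1}, this shows that $W\circ\Phi_\bx^{-1}$ solves \eqref{eq}.

\smallskip
\emph{Step 2. Solution of \eqref{S1} and \eqref{S2}.}
Let
\[
\Theta^0_\bx=\sum_jM_j\Big(G(\Phi_\bx(\cdot),x_j)+\frac{\chi_j}{2\pi}\log|\cdot-q_j|\Big)\in\mathcal H .
\]
For $(\Theta,\mathbf t,\bx,\bb)=(\Theta^0_\bq,0,\bq,0)$, each local problem is at its base point. We work in a small fixed neighbourhood of this point, where Lemma \ref{expansion} applies.

The definition of $\|\cdot\|_\cW$ gives
\[
\sup_{|x-q_j|\ge r/2}|\sigma_j|+\int|x-q_j|\,|\sigma_j|\,dx\le C\rho_j^{\eta_j/2}\|g_j\|_\cW .
\]
The map $g_j\mapsto\sigma_j$ is linear. So, by \eqref{mass},
\[
\Gamma\sigma_j=-\frac{M_j}{2\pi}\log|\cdot-q_j|+o_k(1)\quad\text{in }C^1(\{r\le|x-q_j|\le2r\}).
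\]
The last term in \eqref{S1} is therefore $O_k(\e^2)$ in $L^p$. The right side of \eqref{S2} is $O_k(\rho_j^{\eta_j}|\log\rho_j|)$. Thus \eqref{S1} and \eqref{S2} form a fixed point equation
\[
(\Theta,\mathbf t)=(\Theta^0_\bx,0)+o_k(1)\quad\text{in }\mathcal H\times\R^m ,
\]
where derivatives are taken with respect to $(\Theta,\mathbf t,\bx,\bb)$. By the contraction principle, for $(\bx,\bb)$ near $(\bq,0)$ and $\e$ small, it has a unique solution in a fixed ball around $(\Theta^0_\bq,0)$. As a function of $(\bx,\bb)$, this solution converges to $(\Theta^0_\bx,0)$ in $C^k$.

\smallskip
\emph{Step 3. The remaining equations.}
Insert this solution into \eqref{mult}. Each $\rho_j^{-d_j}c_j$ converges in $C^k$ to a smooth function of $(\bx,b_j)$.

If $q_j$ is quantized, the limit at $\bx=\bq$ is $M_j\mathcal A_j(b_j,1)\nabla\Psi_j(\beta(b_j,1))$, by \eqref{Psi}. By Lemma \ref{crit}, it has a non-degenerate zero at $b_j=0$. So there is a ball $\mathcal U$ such that, for $\bx\in\mathcal U$ and $\e$ small, the equations $c_j=0$ at the quantized points have a unique solution $\bb=\bb_\e(\bx)$ in a fixed ball around $0$. Moreover, $\bb_\e$ converges in $C^k(\mathcal U)$.

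If $j\le\tau$, then at $(\Theta,\mathbf t)=(\Theta^0_\bx,0)$ we have
\[
\nabla\log\cE(0)=\nabla_x\Big(\log h(x)+8\pi R(x,x_j)+\sum_{l\ne j}M_lG(x,x_l)\Big)\Big|_{x=x_j}=\nabla_{x_j}f(\bx).
\]
By \eqref{reg}, $\rho_j^{-1}c_j\to8\pi\mathcal A_j(0,\delta_j(\bx))\nabla_{x_j}f(\bx)$, where $\delta_j(\bx)$ is the limit of $\delta$. Define
\[
F_\e(\bx)=\Big(\big(8\pi\rho_j\mathcal A_j(0,\delta_j(\bx))\big)^{-1}c_j\big|_{\bb=\bb_\e(\bx)}\Big)_{j\le\tau}.
\]
Then $F_\e\to\nabla f$ in $C^k(\mathcal U)$. By Step 1, each zero of $F_\e$ gives a solution $w_{\e,\bx}=W\circ\Phi_\bx^{-1}$ of \eqref{eq}. Assertion (i) follows from \eqref{mass} and the boundedness of $W$ on $\Omega'$.

\smallskip
\emph{Step 4. Every bubbling sequence arises in this way.}
By Lemmas \ref{alt} and \ref{nonsimple}, along a subsequence case (a) holds at every $q_j$. By Lemmas \ref{apriori} and \ref{crit}, the limits $\beta^0$ are the ones chosen above. Lemma \ref{apriori} provides $\bx_n\to\bq$, $\bb_n\to0$, $\mathbf t_n\to0$ and densities $g_{n,j}$. Define $\sigma_{n,j}$ from $g_{n,j}$ as in Step 1, and set
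\[
\Theta_n=w_n\circ\Phi_{\bx_n}-\sum_j\chi_j\Gamma\sigma_{n,j}.
\]
In $B_r(q_j)$ this is a translate of the function $H_n$ of Lemma \ref{outer}. That lemma gives $\Theta_n\to\Theta^0_\bq$ in $\mathcal H$. By Lemma \ref{apriori} and the equation for $w_n$, these data solve \eqref{S1}--\eqref{S3}. The uniqueness in Steps 2 and 3 yields $F_{\e_n}(\bx_n)=0$ and $w_n=w_{\e_n,\bx_n}$ for large $n$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{nonsimple}]
Let $q_j=0$ and $\alpha_j=N$. Write $\kappa=\Delta\log\hat h$. The function $u_n=w_n+\log h_j+2\log\e_n$ is smooth in $B_r$ and solves
\[
\Delta u_n+|z|^{2N}e^{u_n}=\kappa .
\]
By Lemma \ref{outer}, $u_n=\Gamma(\one_{B_r}\mu_n)+K^n+\text{const}$, where $K^n=\log h_j+H_n\to K_j$ in $C^\infty_{\rm loc}(B_r)$ and $\Delta K^n=\kappa$. Define
\[
T[u]=z\big(u_{zz}-\tfrac12u_z^2\big)-Nu_z .
\]
If $\Delta u+\lambda|z|^{2N}e^u=\kappa$ with $\lambda$ constant, a direct computation gives
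\begin{equation}\label{dbar}
\partial_{\bar z}T[u]=\tfrac14\big(z\kappa_z-(N+zu_z)\kappa\big).
\end{equation}
The exponential terms cancel because $z\partial_z(|z|^{2N}e^u)=(N+zu_z)|z|^{2N}e^u$.

\smallskip
\emph{Step 1. The points $e_l$ form a regular polygon.}
This is known \cite{KL,BT2}; here is a short proof. Let $P(y)=\prod_l(y-e_l)$. By \eqref{decay} and elliptic regularity, away from the $e_l$ we have $g_n\to0$ and $\Gamma g_n\to-4\log|P|$ in $C^\infty_{\rm loc}$. There,
\[
T[u_n(\rho_n\cdot)]\to T[-4\log|P|]=-2\,\frac{yP''-NP'}{P}.
\]
By \eqref{dbar}, the $\bar y$-derivative of the left side is $O(\rho_n^2)$ in $L^1_{\rm loc}(\C)$. Stokes' formula shows that all residues of the limit vanish. So $P$ divides $yP''-NP'$, which has lower degree and must be zero. Hence $P=y^{N+1}-\beta$ with $\beta\neq0$.

\smallskip
\emph{Step 2. The Taylor coefficients of $T[u_n]$.}
For a smooth function $F$ put $F_{(i)}=\partial_z^iF(0)/i!$. Stokes' formula on $B_{r/2}\setminus B_s$, with $s\to0$, gives
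\begin{equation}\label{CP}
F_{(i)}=\frac1{2\pi\sqrt{-1}}\oint_{|z|=r/2}\frac{F\,dz}{z^{i+1}}-\frac1\pi\,{\rm p.v.}\!\int_{B_{r/2}}\frac{\partial_{\bar z}F}{z^{i+1}} .
\end{equation}
The function
\[
T_n^*:=T\big[K^n-4(N+1)\log|z|\big]=(N+2)K^n_z+z\big(K^n_{zz}-\tfrac12(K^n_z)^2\big)
\]
is smooth. It converges in $C^\infty_{\rm loc}(B_r)$ to the function $T^*$ defined in the same way from $K_j$. The difference $D_n=T[u_n]-T_n^*$ tends to $0$ uniformly on $|z|=r/2$. Using \eqref{dbar} with $\lambda=1$ and with $\lambda=0$, we get
\[
\partial_{\bar z}D_n=\frac{\kappa(z)}{16\pi}\Big(\int g_n-M+I_n(z/\rho_n)\Big),\qquad I_n(y)=\int\frac{y'g_n(y')}{y-y'}\,dy' .
\]
Put $\kappa_n(y)=\rho_n^{2-d}\kappa(\rho_ny)$. Since $\int g_n\to M$, formula \eqref{CP} gives
\begin{equation}\label{Dn}
(D_n)_{(i)}=o(1)-\frac{\rho_n^{d-1-i}}{16\pi^2}\,{\rm p.v.}\!\int_{|y|<r/(2\rho_n)}\frac{\kappa_n(y)I_n(y)}{y^{i+1}}\,dy .
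\end{equation}
We have $|\kappa_n|\le C|y|^{d-2}$ and $\kappa_n\to\Delta\varphi_0$ in $C^\infty_{\rm loc}$. By \eqref{decay}, $|I_n|\le C/|y|$ for $|y|\ge2R_0$. Moreover,
\[
I_n\to I:=8\pi\sum_l\frac{e_l}{y-e_l}=\frac{8\pi(N+1)\beta}{y^{N+1}-\beta}
\]
in $L^1_{\rm loc}$, and in $C^\infty$ near $0$. The integrand in \eqref{Dn} is $O(|y|^{d-i-4})$ at infinity. For $i\le d-2$, the last term of \eqref{Dn} is therefore $O(\rho_n|\log\rho_n|)$. For $i\ge d-1$, the integral converges as $n\to\infty$. Hence
\begin{equation}\label{sizes}
(D_n)_{(i)}\to0\quad(i\le d-2),\qquad(D_n)_{(i)}=O(\rho_n^{d-1-i})\quad(i\ge d-1).
\end{equation}

Now take $i=N\ge d-1$. The function $I(y)y^{-N-1}$ is invariant under rotation by $2\pi/(N+1)$. So, of the homogeneous polynomial $\Delta\varphi_0$ of degree $d-2<N+1$, only the term $d^2\Lambda_j|y|^{d-2}$ contributes to the limit. The mean of $I(y)y^{-N-1}$ on the circle $|y|=s$ is $-8\pi(N+1)/\beta$ if $s^{N+1}<|\beta|$, and is $0$ if $s^{N+1}>|\beta|$. Thus
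\begin{equation}\label{top}
\rho_n^{N+1-d}(D_n)_{(N)}\to(N+1)\,d\,\Lambda_j\,\frac{|\beta|^{d/(N+1)}}{\beta}.
\end{equation}

\smallskip
\emph{Step 3. The Frobenius condition.}
Given numbers $T_0,\dots,T_N$, define $\psi_0=1$ and
\[
(i+1)(N-i)\psi_{i+1}=\frac12\sum_{l=0}^iT_l\psi_{i-l}\quad(0\le i<N),\qquad\mathcal D(T_0,\dots,T_N)=\sum_{l=0}^NT_l\psi_{N-l}.
\]
Give $T_l$ the weight $l+1$. Then $\mathcal D-T_N$ is a linear combination of monomials of weight $N+1$ in $T_0,\dots,T_{N-1}$, each with at least two factors.

The function $\psi=e^{-(u_n-u_n(0))/2}$ satisfies $z\psi_{zz}-N\psi_z+\frac12T[u_n]\psi=0$. Applying $\partial_z^i$ at $0$, for $i=0,\dots,N$, we obtain the exact identity
\begin{equation}\label{Frob}
\mathcal D\big(T[u_n]_{(0)},\dots,T[u_n]_{(N)}\big)=0 .
\end{equation}

Suppose first that $d\le N$. By \eqref{sizes}, $\rho_n^{l+1}T[u_n]_{(l)}=O(\rho_n^{\min\{l+1,d\}})$. Multiply \eqref{Frob} by $\rho_n^{N+1}$. Each monomial with at least two factors becomes $O(\rho_n^{d+1})$. Hence $\rho_n^{N+1-d}T[u_n]_{(N)}\to0$, and \eqref{top} gives $\Lambda_j=0=A_j$.

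Suppose now that $d=N+1$. By \eqref{sizes} and \eqref{top}, the limit of \eqref{Frob} is
\begin{equation}\label{last}
\mathcal D^*+(N+1)^2\Lambda_j\frac{|\beta|}{\beta}=0,\qquad\mathcal D^*:=\mathcal D(T^*_{(0)},\dots,T^*_{(N)}).
\end{equation}
We compute $\mathcal D^*$ with formal power series. Let $\mathsf k=\sum_{i\ge1}(K_j)_{(i)}z^i$ and
\[
\mathsf L=z\partial_z^2-N\partial_z+\tfrac12\big((N+2)\mathsf k'+z(\mathsf k''-\tfrac12\mathsf k'^2)\big).
\]
The series $\psi^*=z^{N+1}e^{-\mathsf k/2}$ satisfies $\mathsf L\psi^*=0$. The polynomial $\psi=\sum_{i\le N}\psi_iz^i$ built from the numbers $T^*_{(l)}$ satisfies $\mathsf L\psi=\frac12\mathcal D^*z^N+O(z^{N+1})$. Their Wronskian $\mathsf W=\psi(\psi^*)'-\psi'\psi^*$ obeys $z\mathsf W'-N\mathsf W=-\psi^*\mathsf L\psi$. Therefore
\[
z^{-N}\mathsf W=N+1-\frac{\mathcal D^*}{2(N+1)}z^{N+1}+O(z^{N+2}).
\]
The Laurent series $z^{-N-2}e^{\mathsf k}\cdot z^{-N}\mathsf W=-(\psi/\psi^*)'$ has no residue. The coefficient of $z^{N+1}$ in $e^{\mathsf k}$ is $A_j/2$, so $\mathcal D^*=(N+1)^2A_j$. Now \eqref{last} gives $|A_j|=|\Lambda_j|$.
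\end{proof}

The last lemma is a form of the classical fact that the algebraic multiplicity bounds the number of nearby zeros; see \cite{AGV}. We include a proof for perturbations of finite smoothness.

\begin{lemma}\label{milnor}
Let $F:\R^D\to\R^D$ be smooth near $0$, and let $F_n\to F$ in $C^{D\nu}$ near $0$. If $F_n$ has $\nu$ distinct zeros that tend to $0$, then $\nu\le\dim C_0^\infty/(F^1,\dots,F^D)$, where $C^\infty_0$ is the ring of smooth germs at $0$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of polynomials of degree less than $\nu$ in each variable. In each variable take as nodes the corresponding coordinates of the $\nu$ zeros, with repetitions. Let $\Pi_nu\in\mathcal V$ be the resulting tensor product Hermite interpolant of $u$. It agrees with $u$ at the zeros. Its coefficients in the Newton basis are iterated divided differences, which are averages of derivatives of $u$ up to constant factors. So if $u_n\to u$ in $C^{D\nu}$ near $0$, then $\Pi_nu_n\to\Pi u$, where $\Pi u$ is the part of the Taylor series of $u$ that lies in $\mathcal V$.

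The polynomials in $\mathcal V$ that vanish at the zeros form a subspace $\mathcal V_n$. It has codimension $\nu$, because products of $\nu-1$ affine functions separate these points. Along a subsequence, $\mathcal V_n$ converges to a subspace $\mathcal V_\infty$ of codimension $\nu$. If $u=\sum_i\lambda_iF^i$ with smooth $\lambda_i$, then $\Pi_n(\sum_i\lambda_iF_n^i)\in\mathcal V_n$, and so $\Pi u\in\mathcal V_\infty$. Thus $\Pi$ induces a surjection from $C_0^\infty/(F^1,\dots,F^D)$ onto $\mathcal V/\mathcal V_\infty$.
\end{proof}

\end{document}
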